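\documentclass[12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,fullpage}

\let\hat\widehat
\let\tilde\widetilde
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newenvironment{enum}{\begin{enumerate}\setlength{\itemsep}{1pt}
\setlength{\parskip}{0pt}\setlength{\parsep}{0pt}}{\end{enumerate}}

\begin{document}

\begin{center}
{\sf\Large Estimating Undirected Graphs in High Dimensions}\\ \vspace{.1cm}
{\sf\Large Without Assuming Sparsity}\\ \vspace{.2cm}
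\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We study confidence guarantees for the partial correlation graph when the
dimension $D$ exceeds the sample size $n$. The guarantees must hold for every
sub-Gaussian distribution whose covariance has eigenvalues bounded away from
zero, whether its graph is sparse or dense. We show that a method can offer
such a guarantee and still recover the graph when the graph happens to be
sparse, and we find the price up to constants. If no false edge is allowed,
the detection threshold for partial correlations is of order
$\sqrt{\log D/n}+\sqrt{D\log D}/n$. The barrier therefore lies near $D=n^2$
rather than at $D=n$. Beyond it single edges cannot be confirmed, but long
lists of edges can. For a graph of bounded degree with $M$ edges of strength
$\theta$, the smallest false discovery proportion that can be certified is of
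order $\min\{1,\sqrt{D/M}/(n\theta)\}$. This is of order $1/n$ when
$M\asymp D$ and $\theta$ is fixed, even if $D$ is nearly exponential in $n$.
The methods run in polynomial time and are valid in finite samples. We also
show that the eigenvalue bound cannot be dropped once $D$ exceeds a constant
multiple of $n$.
\end{quote}

\section{Introduction}

When there are more variables than observations, error guarantees for an
estimated graph are usually proved by assuming that the true graph is sparse.
They say nothing if that assumption is wrong. \citet{WKR} asked for an
estimator $\hat G$ of the partial correlation graph $G$ that satisfies
\begin{equation}\label{eq::goal}
P^n(\hat G\subset G)\geq 1-\alpha
\end{equation}
without sparsity, incoherence or Normality. They constructed asymptotically
valid estimators for $D$ growing slowly with $n$. For $D>n$ they concluded
that one must give up on $G$ and estimate something else, such as the
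correlation graph or the graph of clustered features.

We show that the target need not be changed. Their lower bound concerns the
length of a confidence interval at the worst distribution. It leaves room for
a method that is valid everywhere and is powerful at the distributions where
power is possible. We ask for validity over all distributions with bounded
eigenvalues, and we measure power at sparse graphs. Such a method benefits
from sparsity when it is present. When it is absent the method may report few
edges, but its guarantee still holds.

The idea is that the bias of the usual de-biased estimator is controlled by the
length of a residual vector. Sparsity is normally invoked to argue that this
vector is short. Its squared length can instead be estimated, with an error of
order $\sqrt D/n$, and this is small well after the vector itself has become
impossible to estimate. A sum of $M$ such squared lengths can be estimated
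with an error of order $\sqrt{MD}/n$, which is why lists of edges are easier
than single edges. Matching lower bounds show that no other approach does
better.

{\em Contributions.} Call $|\theta_{jk}|$, the absolute partial correlation,
the strength of an edge.
\begin{enum}
\item We give a method that satisfies (\ref{eq::goal}) for all graphs. If the
maximum degree happens to be at most $\sqrt{(D\vee n)/\log D}$, it finds every
edge whose strength exceeds a constant times
\begin{equation}\label{eq::threshold}
\sqrt{\frac{\log D}{n}}+\frac{\sqrt{D\log D}}{n}
\end{equation}
(Theorems \ref{thm::valid} and \ref{thm::power}). For $D\leq n$ this is the
same order as for a method that assumes sparsity.
\item The threshold (\ref{eq::threshold}) is optimal. When $D\gg n^2$, no
valid method finds a given edge of strength at most $1/4$ with probability
appreciably above $\alpha$, at any well conditioned Normal distribution
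(Theorem \ref{thm::lower}).
\item For larger $D$ we give a confidence bound on the number of false edges,
again valid for all graphs. At a graph of bounded degree with $M$ edges of
strength $\theta$, the method recovers the graph and the bound is of order
$\sqrt{MD}/(n\theta)$. This is also optimal (Corollary \ref{cor::lists}).
\item Without a lower bound on the eigenvalues, neither kind of guarantee is
compatible with power once $D\geq Cn$ (Theorem \ref{thm::none}).
\end{enum}

{\em Related Work.}
In moderate dimensions, \citet{KRW} sharpened the bounds of \citet{WKR} and
allowed $D=o(\sqrt n)$ up to logarithms. \citet{CKR} reached $D=o(n^{2/3})$
for regression coefficients. For $D>n$, the procedures of \citet{Liu},
\citet{Ren} and \citet{JvdG} assume a sparse graph. \citet{BFZ} allow a dense
regression but need a sparse row in the precision matrix of the design.
\citet{Lin} treat Normal partial correlations under conditions that make the
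relevant dense directions learnable. In all of this high dimensional work the
structure is needed for validity. \citet{KV} and \citet{Lu} study dense
regression with an unknown, well conditioned design, and the latter finds the
worst case rate for a linear functional when $D$ is proportional to $n$. Our
question is instead one of adaptation.

The closest negative result is due to \citet{CaiGuo}. An interval for one
regression coefficient that is valid for all $k$-sparse vectors has length at
least of order $k\log D/n$, even at much sparser vectors, provided that
$k\leq D^\gamma$ with $\gamma<1/2$. This indicates an obstruction for
$D\geq n^{2+\epsilon}$. Our results show that, for graphs, the penalty stops
growing near $k=\sqrt D$. To our knowledge the threshold
(\ref{eq::threshold}) and the results on lists of edges are new.

Several of our tools are borrowed. The de-biased statistic is that of
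\citet{JvdG} and the pilot estimator is that of \citet{CLIME}. Building an
honest confidence set by estimating the loss of a pilot is the approach of
\citet{RvdV} and \citet{NvdG}. \citet{LMR} use related quadratic statistics to
detect bias, and \citet{CZZ} use them to test a covariance matrix. Confidence
bounds on the number of false discoveries are studied by \citet{GW}. The lower
bounds use the second moment method, as in \citet{ITV} and \citet{Ren}, and
the fact that a subcritical spike is hard to detect \citep{OMH}.

{\em Outline.}
Sections \ref{section::notation} and \ref{section::assumptions} give notation
and assumptions. The lower bounds are in Section \ref{section::lower}. Section
\ref{section::method} gives the method with no false edges, and Section
\ref{section::lists} treats lists of edges. Section \ref{section::conclusion}
describes what remains open.

\section{Notation}
\label{section::notation}

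We observe independent vectors $Y_1,\ldots,Y_n\in\R^D$ with distribution $P$,
where $D\geq4$ and $n\geq6$. The covariance $\Sigma$ is invertible,
$\Omega=\Sigma^{-1}$ has columns $\omega_j$, and
$\theta_{jk}=-\Omega_{jk}/\sqrt{\Omega_{jj}\Omega_{kk}}$. The graph $G=G(P)$
is the set of unordered pairs $j\neq k$ with $\theta_{jk}\neq0$.

We write $\|\cdot\|$ for the Euclidean norm and the operator norm,
$\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive
semidefinite order. The coordinate vectors are $e_j$. The matrix $U_J$
consists of the columns of $U$ indexed by $J$. We fix $\alpha\in(0,1/2]$, set
\[
t=\log(D/\alpha),
\]
and assume that $t\leq n$. The letters $c$ and $C$ denote positive constants
that may change from line to line. They are absolute unless stated otherwise.

\section{Assumptions}
\label{section::assumptions}

{\bf The Assumptions.} For $a>0$, let $\cP(a)$ be the set of distributions
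such that:

\medskip
(A1) $\E\exp\{x^T(Y-\E Y)\}\leq\exp(\|x\|^2/2)$ for all $x\in\R^D$.

(A2) $\lambda_{\min}(\Sigma)\geq a$.

\medskip\noindent
Let $\cP(0)$ be the union of these sets. Given a bound on the sub-Gaussian
parameter, setting it to 1 is a choice of units. Condition (A1) implies that
$\Sigma\preceq I$, so that $\Omega_{jj}\geq1$ and
$|\Omega_{jk}|\geq|\theta_{jk}|$. A Normal distribution is in $\cP(a)$ exactly
when $aI\preceq\Sigma\preceq I$.

We say that $\hat G$ is {\em honest} over $\cP(a)$ if (\ref{eq::goal}) holds
for all $P\in\cP(a)$. More generally, a graph $\hat G$ together with a
statistic $\hat V$ is honest over $\cP(a)$ if
\begin{equation}\label{eq::goal2}
P^n\bigl(|\hat G\setminus G|\leq\hat V\bigr)\geq1-\alpha
\quad\mbox{for all }P\in\cP(a).
\end{equation}
Then $\hat V/|\hat G|$ is a confidence bound on the false discovery
proportion. The guarantee (\ref{eq::goal}) is the case $\hat V=0$.

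\medskip\noindent
{\bf The Non-Assumptions.} Honesty is required with no sparsity, incoherence,
Normality, linearity of the regressions, or lower bound on the nonzero partial
correlations. Sparsity enters only when we evaluate power. For that purpose we
fix a constant $a_0\geq a$ and let $\cS(d)$ be the set of $P\in\cP(a_0)$ whose
graph has maximum degree at most $d$.

\medskip\noindent
{\bf Discussion.} Conditions (A1) and (A2) are weaker than those that
\citet{WKR} impose for $D<n$. They hoped to avoid eigenvalue conditions when
$D>n$. Theorem \ref{thm::none} shows that this cannot be done if the target is
$G$. Condition (A2) holds, for instance, when each variable is recorded with
independent noise of variance at least $a$. The assumed value $a$ may be much
smaller than the true eigenvalue, and we keep track of what that costs.

\section{Lower Bounds}
\label{section::lower}

The lower bounds use only Normal distributions. In each of them we start from
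$P_0=N(0,\Sigma_0)$ and remove edges from its graph by adding a confounder
that is spread thinly over the other variables.

Let $\cM$ be an {\em induced matching} of $G(P_0)$, that is, a set of disjoint
edges no two of which are joined by another edge. Any single edge is an
example. Assume that $\cM$ has $M\leq D/4$ edges. Let $W\in\R^q$ be the vector
of unmatched coordinates after whitening, where $q=D-2M\geq D/2$. Given $W$,
the matched coordinates have a block diagonal precision matrix. Hence the
residuals from regressing the $M$ pairs on $W$ are independent across pairs.
Let $\epsilon_i,\epsilon_i'$ be the standardized residuals of pair $i$, with
signs chosen so that their correlation $\theta_i$ is positive. This
correlation is the strength of the edge. Define
\[
X_i=\frac{\epsilon_i+\epsilon_i'}{\sqrt{2(1+\theta_i)}},\qquad
X_i'=\frac{\epsilon_i-\epsilon_i'}{\sqrt{2(1-\theta_i)}},\qquad
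\phi_i=\frac{2\theta_i}{1+\theta_i}.
\]
Under $P_0$ the vector $Z=(X,X',W)$ is standard Normal, and $Y=AZ$ for a fixed
matrix $A$ with $AA^T=\Sigma_0$. Let $P_\Gamma$ be the law of $AZ$ when
$Z\sim N(0,\Gamma)$.

\begin{lemma}\label{lemma::remove}
The covariance of $P_\Gamma$ lies between $\lambda_{\min}(\Gamma)\Sigma_0$ and
$\lambda_{\max}(\Gamma)\Sigma_0$. Suppose that, given the other coordinates of
$Z\sim N(0,\Gamma)$, the variables $X_i$ and $X_i'$ are independent with
variances $1-\phi_i$ and $1$. Then pair $i$ is not an edge of $G(P_\Gamma)$.
\end{lemma}

\begin{proof}
The covariance is $A\Gamma A^T$, which gives the first claim. Conditioning on
the coordinates of $Y$ outside pair $i$ is the same as conditioning on the
coordinates of $Z$ other than $X_i,X_i'$. The pair is then a shifted and
rescaled copy of $(\epsilon_i,\epsilon_i')$, whose conditional covariance is
$[(1+\theta_i)(1-\phi_i)-(1-\theta_i)]/2=0$.
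\end{proof}

We place a prior on $\Gamma$ and write $\overline P$ for the resulting mixture
of the laws $P_\Gamma^n$. If an event $\cA$ has $P_\Gamma^n(\cA)\leq\alpha$ for
all $\Gamma$ in a set of prior probability at least $1-\eta$, then
\begin{equation}\label{eq::lecam}
P_0^n(\cA)\leq\alpha+\eta+{\rm TV}(\overline P,P_0^n),\qquad
{\rm TV}\leq\tfrac12\sqrt{\chi^2}.
\end{equation}
Write $\Gamma=I+E$. If all eigenvalues of $\Gamma$ lie in $(0,2)$, a Gaussian
integral gives
\begin{equation}\label{eq::chisq}
1+\chi^2(\overline P,P_0^n)=\E\det(I-EE')^{-n/2},
\end{equation}
where $E$ and $E'$ are independent draws from the prior.

\begin{lemma}\label{lemma::sphere}
Let $x$ be the inner product of two independent uniform unit vectors in
$\R^q$, where $q\geq4n+2$. For every real $u$,
\[
\E\bigl[e^{ux}(1-x^2)^{-n/2}\bigr]\leq\exp\{(2n+u^2)/q\}.
\]
\end{lemma}

\begin{proof}
The density of $x$ is $(1-x^2)^{(q-3)/2}/N_q$, where $N_q$ is decreasing in $q$
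and $N_q/N_{q+2}=q/(q-1)$. So the left side equals
$(N_{q-n}/N_q)\E e^{ux'}$, where $x'$ is the corresponding inner product in
dimension $q-n$. The odd moments of $x'$ vanish and its even moments are at
most those of $N(0,1/(q-n))$. Hence $\E e^{ux'}\leq e^{u^2/q}$. Finally,
\[
\frac{N_{q-n}}{N_q}\leq\frac{N_{q-2n}}{N_q}
=\prod_{i=1}^n\Bigl(1+\frac1{q-2i-1}\Bigr)\leq e^{2n/q}.
\]
\end{proof}

The first result says that, with no eigenvalue bound, one cannot confirm that
even one edge of $\cM$ is real, however many edges there are and however
strong they are.

\begin{theorem}\label{thm::none}
For every $\delta\in(0,1)$ there is a $C$ with the following property. Let
$D\geq Cn$, let $P_0\in\cP(0)$ be Normal with mean zero, and let $\cM$ be an
induced matching with at most $D/4$ edges. If $(\hat G,\hat V)$ is honest over
$\cP(0)$, then
\[
P_0^n\bigl(|\hat G\cap\cM|>\hat V\bigr)\leq\alpha+\delta.
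\]
\end{theorem}

\begin{proof}
Let $z=(z_X,0,wv)$, where $z_X$ has entries $\sqrt{\phi_i/(1-\phi_i)}$, the
number $w$ is large, and $v$ is a uniform unit vector in $\R^q$. Take
$\Gamma^{-1}=I+zz^T$. Then $\Gamma\preceq I$, so $P_\Gamma\in\cP(0)$. The block
of $\Gamma^{-1}$ for $(X_i,X_i')$ is ${\rm diag}(1/(1-\phi_i),1)$. By Lemma
\ref{lemma::remove}, no pair in $\cM$ is an edge of $G(P_\Gamma)$. Hence the
event in the theorem has $P_\Gamma^n$-probability at most $\alpha$.

Here $E=-zz^T/(1+\|z\|^2)$. Put $\epsilon=\|z_X\|^2/\|z\|^2$. For two draws
with $x=v^Tv'$, the cosine between $z$ and $z'$ is $y=\epsilon+(1-\epsilon)x$,
and
\[
\det(I-EE')\geq(1-y)(1+y)\geq(1-\epsilon)^2(1-x^2).
\]
By (\ref{eq::chisq}) and Lemma \ref{lemma::sphere},
$1+\chi^2\leq(1-\epsilon)^{-n}e^{4n/D}$. Let $w\to\infty$, so that
$\epsilon\to0$, and apply (\ref{eq::lecam}).
\end{proof}

For the rest of this section we assume that
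\begin{equation}\label{eq::interior}
P_0=N(0,\Sigma_0),\qquad a_0I\preceq\Sigma_0\preceq I/2,\qquad 0<a\leq a_0/8,
\end{equation}
and that $\cM$ is an induced matching with $M\leq D/4$ edges, each of strength
at most $\theta$. The constants $c$ and $C$ depend only on $a_0$ and on a given
$\delta\in(0,1)$.

\begin{theorem}\label{thm::lower}
Assume that $\theta\leq1/4$ and that one of the following holds:
\[
{\rm (i)}\ \ \theta\leq c\sqrt{\frac{\log(eM)}{n}};\qquad\qquad
{\rm (ii)}\ \ D\geq Cn\ \mbox{ and }\ \theta\leq c\,\frac{\sqrt{D\log(eM)}}{an}.
\]
If $\hat G$ is honest over $\cP(a)$, then
$P_0^n(\cM\subset\hat G)\leq\alpha+\delta$.
\end{theorem}

\begin{proof}
We choose $i$ uniformly from $\{1,\ldots,M\}$ and construct
$P_\Gamma\in\cP(a)$ in which pair $i$ is not an edge. By (\ref{eq::lecam}) it
then suffices to make $\chi^2$ small. Note that
$\phi_i\leq\min\{2\theta,2/5\}$. Also, by convexity,
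\begin{equation}\label{eq::convex}
\{e^{\epsilon\log(eM)}-1\}/M\leq e\epsilon\qquad\mbox{for }0\leq\epsilon\leq1.
\end{equation}
Let $f_i$ be the coordinate vector of $X_i$.

In case (i) take $E=-\phi_if_if_i^T$. Lemma \ref{lemma::remove} shows that
$P_\Gamma$ has the required properties. The determinant in (\ref{eq::chisq}) is
$1-\phi_i^2$ if $i=i'$ and is 1 otherwise. So
$\chi^2\leq(e^{4n\theta^2}-1)/M$, which is small by (\ref{eq::convex}).

In case (ii) put $\kappa=4a/a_0\leq1/2$ and $\beta=1-\kappa$. Draw a uniform
unit vector $v\in\R^q$, and let
\[
W\sim N(0,I-\beta vv^T),\qquad
X_i=\sqrt{\phi_i/\kappa}\;v^TW+\sqrt{1-\phi_i}\;g.
\]
Here $g$ and the remaining coordinates of $Z$ are independent standard Normal
variables, independent of $W$. By Lemma \ref{lemma::remove}, pair $i$ is not an
edge. Regarding $v$ as a vector in $\R^D$, we have
\[
E=\gamma_i(f_iv^T+vf_i^T)-\beta vv^T,\qquad\gamma_i^2=\kappa\phi_i.
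\]
On the span of $f_i$ and $v$, the matrix $\Gamma$ has trace $1+\kappa\leq3/2$
and determinant $\kappa(1-\phi_i)\geq3\kappa/5$. Its eigenvalues therefore lie
in $[\kappa/4,2)$, and $P_\Gamma\in\cP(a)$.

Take two draws $(i,v)$ and $(i',v')$, and let $x=v^Tv'$. Let $H_i$ be the
$2\times2$ matrix with rows $(0,\gamma_i)$ and $(\gamma_i,-\beta)$, and let
$K={\rm diag}(1\{i=i'\},x)$. Then $\det(I-EE')=\det(I_2-H_iKH_{i'}K)$. If
$i\neq i'$, this equals $1-\beta^2x^2\geq1-x^2$. If $i=i'$, it equals
\[
\det(I_2+H_iK)\det(I_2-H_iK)=(1-b_1x)(1+b_2x),
\]
where $b_1=\beta+\gamma_i^2$ and $b_2=\beta-\gamma_i^2$ both lie in $[0,1]$.
The function $\psi(y)=-\log(1-y)-y$ is convex and nonnegative with $\psi(0)=0$.
So $\psi(by)\leq\psi(y)$ for $b\in[0,1]$, and
\[
-\log\{(1-b_1x)(1+b_2x)\}\leq(b_1-b_2)x+\psi(x)+\psi(-x)
=2\gamma_i^2x-\log(1-x^2).
\]
Lemma \ref{lemma::sphere}, with $u=n\gamma_i^2\leq2n\kappa\theta$, now gives
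\[
1+\chi^2\leq e^{4n/D}
\left[1+\frac{\exp(8n^2\kappa^2\theta^2/D)-1}{M}\right].
\]
Under (ii) the exponent is at most $128c^2a_0^{-2}\log(eM)$. By
(\ref{eq::convex}), $\chi^2$ is small when $c$ is small and $C$ is large.
\end{proof}

Taking $M=1$ shows that when $D\geq Cn^2$, no edge of strength at most $1/4$ is
found with probability above $\alpha+\delta$. This holds at every $P_0$ in
(\ref{eq::interior}), however sparse. The next result counts how many edges can
be removed at once without detection.

\begin{theorem}\label{thm::lowerlists}
Assume that $D\geq Cn$ and $\theta\leq\min\{1/200,\,c\sqrt D/n\}$. If
$(\hat G,\hat V)$ is honest over $\cP(a)$, then
\[
P_0^n\left(\cM\subset\hat G\ \mbox{ and }\
\hat V<c\min\Bigl\{M,\frac{\sqrt{MD}}{n\theta}\Bigr\}\right)\leq\alpha+\delta.
\]
\end{theorem}

\begin{proof}
Let $\pi=\min\{1,c_1\sqrt{D/M}/(n\theta)\}$, where $c_1$ is chosen below. Form
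a random set $F$ by including each pair independently with probability $\pi$.
Draw independent vectors $v_i\sim N(0,I_q/q)$. Let $W$, $X'$ and
$g_1,\ldots,g_M$ be independent and standard Normal. Set $X_i=g_i$ for
$i\notin F$, and
\[
X_i=\sqrt{\phi_i}\;v_i^TW+\sqrt{1-\phi_i}\;g_i\qquad\mbox{for }i\in F.
\]
By Lemma \ref{lemma::remove}, no pair in $F$ is an edge.

The matrix with columns $v_i$ has norm at most 3, except with probability
$2e^{-q/2}\leq\delta/4$ \citep[Corollary 5.35]{V10}. In that case, since
$\phi_i\leq0.01$, the linear map from $(g,X',W)$ to $Z$ is within $0.31$ of the
identity. So $I/4\preceq\Gamma\preceq2I$ and $P_\Gamma\in\cP(a)$. If $\pi=1$,
then $|F|=M$. Otherwise $M\pi\geq c_1/c$, and by Chernoff's bound
$|F|\geq M\pi/2$ except with probability $e^{-c_1/(8c)}$. This is at most
$\delta/4$ when $c$ is small relative to $c_1$. Hence, outside a set of prior
probability $\delta/2$, the event $\{\cM\subset\hat G,\ \hat V<M\pi/2\}$ has
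$P_\Gamma^n$-probability at most $\alpha$.

It remains to show that ${\rm TV}(\overline P,P_0^n)\leq\delta/2$. Let
$\mathbf W$ be the $n\times q$ matrix of observations of $W$, and let
$B=\mathbf W\mathbf W^T/q-I_n$. The observations of $W$ and $X'$ have the same
law under $\overline P$ and $P_0^n$. Given these, the $M$ vectors of
observations of $X_1,\ldots,X_M$ are independent. They have law $N(0,I_n)$
under $P_0^n$, and laws
\[
(1-\pi)N(0,I_n)+\pi N(0,I_n+\phi_iB)
\]
under $\overline P$. Now $\E\|B\|_F^2=n(n+1)/q\leq4n^2/D$. So, except with
probability $\delta/4$,
\[
\phi_i^2\|B\|_F^2\leq\mu^2:=\frac{64n^2\theta^2}{\delta D}\leq\frac12
\qquad\mbox{for all }i,
\]
where the last step holds for small $c$. On this event the $\chi^2$ divergence
of $N(0,I_n+\phi_iB)$ from $N(0,I_n)$ is
$\det(I-\phi_i^2B^2)^{-1/2}-1\leq e^{\mu^2}-1\leq2\mu^2$. The conditional
divergence between the two product laws is therefore at most
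\[
(1+2\pi^2\mu^2)^M-1\leq\exp(128c_1^2/\delta)-1.
\]
Choose $c_1$ so that this is at most $\delta^2/4$. The conditional total
variation distance is then at most $\delta/4$. Since
$M\pi/2\geq c\min\{M,\sqrt{MD}/(n\theta)\}$ for small $c$, the result follows
from (\ref{eq::lecam}).
\end{proof}

\section{A Finite Sample Method}
\label{section::method}

We now construct a method that attains the bound in Theorem \ref{thm::lower}.

\subsection{Preliminary Definitions and Results}

Replace the data by the differences $(Y_{2i-1}-Y_{2i})/\sqrt2$. These are
independent, have mean zero and covariance $\Sigma$, and satisfy (A1). From now
on $Y$ denotes one of them. Split them into three groups of size
$m=\lfloor n/6\rfloor\geq n/12$, and let $S_1,S_2,S_3$ be the averages of
$YY^T$ over the groups.

\begin{lemma}\label{lemma::conc}
Let $P\in\cP(0)$ and let $S$ be one of $S_1,S_2,S_3$. There is an absolute
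constant $C_0$ such that the following hold with $\tau=C_0\sqrt{t/n}$.
\begin{enum}
\item[(a)] For fixed $x$ and $y$, except with probability $\alpha/(10D^2)$,
we have $|x^T(S-\Sigma)y|\leq\tau\|x\|\,\|y\|$.
\item[(b)] For fixed $y$, except with probability $\alpha/(5D)$, we have
$\|(S-\Sigma)y\|\leq C\|y\|\sqrt{(D+t)/n}$.
\item[(c)] Let $s$ be a positive integer with $st\leq n$. Except with
probability $\alpha/10$, we have $|x^T(S-\Sigma)x|\leq C\|x\|^2\sqrt{st/n}$ for
all $x$ with $\|x\|_1\leq2\sqrt s\,\|x\|$.
\end{enum}
\end{lemma}

\begin{proof}
The product $(x^TY)(y^TY)$ has sub-exponential norm at most $C\|x\|\,\|y\|$. By
Bernstein's inequality \citep[Lemma 2.7.7 and Theorem 2.8.1]{V18}, for $u>0$,
\[
P\Bigl(|x^T(S-\Sigma)y|>C\|x\|\,\|y\|\bigl(\sqrt{u/n}+u/n\bigr)\Bigr)\leq2e^{-u}.
\]
Taking $u=\log(20D^2/\alpha)\leq Ct$ gives (a). The unit sphere of $\R^k$ has a
$1/4$-net with at most $9^k$ points, and the norm of a symmetric matrix is at
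most twice the largest absolute value of its quadratic form on the net. So each
$k\times k$ principal submatrix of $S-\Sigma$ has norm at most
\begin{equation}\label{eq::net}
C\bigl\{\sqrt{(k+u)/n}+(k+u)/n\bigr\}
\end{equation}
except with probability $2e^{-u}$.

For (b), let $\eta=\sqrt{(D+t)/n}$ and use (\ref{eq::net}) with $k=D$ and the
same $u$. If $\eta\leq1$ we are done. If $\eta>1$, then $\|S\|\leq C\eta^2$,
and $y^TSy\leq C\|y\|^2$ by (a). Thus
$\|Sy\|^2\leq\|S\|\,y^TSy\leq C\eta^2\|y\|^2$, while $\|\Sigma y\|\leq\|y\|$.

For (c), apply (\ref{eq::net}) to all sets of $\min\{2s,D\}$ coordinates, with
$u=2s\log D+\log(20/\alpha)$. This bounds $|x^T(S-\Sigma)y|$ by
$C\sqrt{st/n}\,\|x\|\,\|y\|$ for all $s$-sparse $x$ and $y$. Given a general
$x$, sort its entries by size and cut them into consecutive blocks of $s$. The
norms of the blocks sum to at most $\|x\|+\|x\|_1/\sqrt s\leq3\|x\|$. Expanding
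the quadratic form over the blocks gives (c).
\end{proof}

\subsection{Validity}

Let $U=(u_1,\ldots,u_D)$ be any pilot estimate of $\Omega$ computed from the
first group. It need not be symmetric or accurate. Define the residuals
$r_j=e_j-\Sigma u_j$, the matrix $R=(r_1,\ldots,r_D)$ and the de-biased
statistic
\[
T=U+U^T-U^TS_2U.
\]
Since $R^T\Omega R=\Omega-U-U^T+U^T\Sigma U$, we have the exact identity
\begin{equation}\label{eq::identity}
\Omega_{jk}-T_{jk}=u_j^T(S_2-\Sigma)u_k+r_j^T\Omega r_k.
\end{equation}
The last term is at most $\|r_j\|\,\|r_k\|/a$ in absolute value. The method, in
Figure \ref{fig::method}, replaces $\|r_j\|$ by an upper confidence bound
$\rho_j$.

\begin{figure}[t]
\centering
\fbox{\parbox{.94\textwidth}{
\begin{enum}
\item Compute a pilot $U$ from the first group, and let $T=U+U^T-U^TS_2U$.
\item For each $j$, let $r_j'=e_j-S_2u_j$ and $r_j''=e_j-S_3u_j$, and set
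\[
\rho_j^2=\max\bigl\{0,\ 2\ip{r_j'}{r_j''}+2\tau\|u_j\|\,\|r_j'\|
+\tau^2\|u_j\|^2\bigr\}.
\]
\item Set $h_{jk}=\tau\|u_j\|\,\|u_k\|+\rho_j\rho_k/a$.
\item Let $\hat G$ consist of the pairs $j\neq k$ with $|T_{jk}|>h_{jk}$.
\end{enum}}}
\caption{The algorithm with no false edges.}
\label{fig::method}
\end{figure}

\begin{theorem}\label{thm::valid}
Let $P\in\cP(a)$ and let $U$ be any pilot. With probability at least
$1-\alpha/2$,
\[
|T_{jk}-\Omega_{jk}|\leq h_{jk}\quad\mbox{for all }j,k,
\]
and, for all $j$,
\begin{equation}\label{eq::radius}
\|r_j\|^2\leq\rho_j^2\leq5\|u_j-\omega_j\|^2
+C\|u_j\|^2\,\frac{t+\sqrt{Dt}}{n}.
\end{equation}
In particular, $\hat G$ is honest over $\cP(a)$.
\end{theorem}

\begin{proof}
Condition on the first group. Apply Lemma \ref{lemma::conc}(a) to $S_2$ with
the pairs of vectors $(u_j,u_k)$ and $(r_j,u_j)$. Conditioning also on the
second group, apply it to $S_3$ with the pairs $(r_j',u_j)$. Apply Lemma
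\ref{lemma::conc}(b) to $S_2$ and each $u_j$. The total probability of failure
is at most $(D^2+2D)\alpha/(10D^2)+\alpha/5\leq\alpha/2$. On the remaining
event, dropping the index $j$,
\begin{align*}
\bigl|\ip{r'}{r''}-\|r\|^2\bigr|
&=\bigl|r^T(S_2-\Sigma)u+r'^T(S_3-\Sigma)u\bigr|\\
&\leq\tau\|u\|(\|r\|+\|r'\|)
\leq\tfrac12\|r\|^2+\tfrac12\tau^2\|u\|^2+\tau\|u\|\,\|r'\|.
\end{align*}
Rearranging gives
\[
\|r\|^2\leq\rho^2\leq3\|r\|^2+2\tau^2\|u\|^2+4\tau\|u\|\,\|r'\|.
\]
Now substitute $\|r'\|\leq\|r\|+C\|u\|\sqrt{(D+t)/n}$, and use
$4\tau\|u\|\,\|r\|\leq2\|r\|^2+2\tau^2\|u\|^2$ and
$\|r_j\|=\|\Sigma(\omega_j-u_j)\|\leq\|\omega_j-u_j\|$. This proves
(\ref{eq::radius}). The first claim follows from (\ref{eq::identity}). It
implies that every pair in $\hat G$ has $\Omega_{jk}\neq0$.
\end{proof}

Note that $\|r_j'\|^2$ is typically of order $D/n$, so $r_j'$ is a useless
estimate of $r_j$ when $D>n$. Only its inner product with the independent copy
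$r_j''$ is informative.

The theorem also gives simultaneous intervals for the partial correlations. Let
$C_{jk}$ be the set of values of $-x_{jk}/\sqrt{x_{jj}x_{kk}}$ as each of the
three entries ranges over its interval $T\pm h$, subject to
$x_{jj},x_{kk}\geq1$. Put $h=\max_{j,k}h_{jk}$. On the event of the theorem,
$\theta_{jk}\in C_{jk}$. Moreover $|x_{jk}-\Omega_{jk}|\leq2h$ and
$|\Omega_{jj}/x_{jj}-1|\leq2h$, so every point of $C_{jk}$ is within $4h$ of
$\theta_{jk}$.

\subsection{Power}

To get power at sparse graphs we use the linear program of \citet{CLIME}:
\begin{equation}\label{eq::clime}
\tilde u_j=\mathop{\rm argmin}\bigl\{\|u\|_1:\ \|S_1u-e_j\|_\infty\leq\tau/a_0\bigr\},
\end{equation}
with $\tilde u_j=0$ if the program is infeasible. A poor choice of $a_0$ can
cost power but cannot affect validity.

\begin{theorem}\label{thm::power}
Let $P\in\cS(d)$, put $s=d+1$, and assume that $st\leq cn$. Use the pilot
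$u_j=\tilde u_j$. With probability at least $1-\alpha$,
\[
\max_{j,k}h_{jk}\leq C\epsilon_n,\qquad
\epsilon_n=\sqrt{\frac tn}+\frac{st+\sqrt{Dt}}{an},
\]
and $\hat G$ contains no false edge and contains every edge with
$|\theta_{jk}|>2C\epsilon_n$. The constants depend only on $a_0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma::conc}(a) and (c), except with probability $\alpha/5$,
\begin{equation}\label{eq::good}
\max_j\|(S_1-\Sigma)\omega_j\|_\infty\leq\frac{\tau}{a_0},\qquad
x^TS_1x\geq\frac{a_0}{2}\|x\|^2\ \mbox{ whenever }\|x\|_1\leq2\sqrt s\,\|x\|.
\end{equation}
On this event $\omega_j$ is feasible in (\ref{eq::clime}), so
$\|\tilde u_j\|_1\leq\|\omega_j\|_1$. Since $\omega_j$ has at most $s$ nonzero
entries, $x=\tilde u_j-\omega_j$ satisfies $\|x\|_1\leq2\sqrt s\,\|x\|$. Also
$\|S_1x\|_\infty\leq2\tau/a_0$. Hence
$(a_0/2)\|x\|^2\leq x^TS_1x\leq4\tau\sqrt s\,\|x\|/a_0$, that is,
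\begin{equation}\label{eq::pilot}
\max_j\|\tilde u_j-\omega_j\|\leq C\sqrt{st/n}.
\end{equation}
In particular $\|\tilde u_j\|\leq C$. The bound on $h_{jk}$ now follows from
(\ref{eq::radius}). If $|\theta_{jk}|>2C\epsilon_n$, then
$|\Omega_{jk}|>2h_{jk}$ and so $|T_{jk}|>h_{jk}$.
\end{proof}

To compare with the lower bound, let $a_0\leq1/8$ and $a\leq a_0/8$. Let
$4\Sigma_0$ have unit diagonal, entries $\theta\leq1/4$ on $\lfloor D/4\rfloor$
disjoint pairs, and zeros elsewhere. Then $P_0\in\cS(1)$ and
(\ref{eq::interior}) holds. Fix $\alpha$ and $a$, and suppose that
$s\leq\sqrt{(D\vee n)/t}$. Then $\epsilon_n$ has the order
(\ref{eq::threshold}), and Theorem \ref{thm::lower} shows that no honest method
reliably finds all edges of strength $c\min\{1,\epsilon_n\}$. When $D\geq Cn$,
the dependence on $a$ is optimal as well. The same conclusions hold for the
lengths of simultaneous confidence intervals, because a short interval around
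$\theta$ excludes zero.

\begin{remark}
The event in Theorem \ref{thm::valid} does not depend on $a$. One can therefore
report, for each pair, how large $\lambda_{\min}(\Sigma)$ must be for the edge
to be confirmed. On the same event $\|u_j-\omega_j\|\leq\rho_j/a$. So, under
(A2), closeness of each row of $\Omega$ to a sparse vector can be verified from
the data as long as $D\log D=o(n^2)$.
\end{remark}

\begin{remark}
When $D$ is a small multiple of $n$, no eigenvalue bound is needed. Suppose
that $\Sigma^{-1/2}Y/K$ satisfies (A1) and that $D+t\leq cn/K^4$. By
(\ref{eq::net}), a fourth group gives $S_0$ with
$\Sigma/2\preceq S_0\preceq2\Sigma$, except with probability $\alpha/2$. Put
$Q=S_0^{-1/2}/(\sqrt2K)$. The law of $QY$ is then in $\cP(1/(4K^2))$, and its
precision matrix $\tilde\Omega$ satisfies
$\Omega_{jk}=(Qe_j)^T\tilde\Omega(Qe_k)$. The proof of Theorem \ref{thm::valid}
applies to $QY$ with $Qe_j$ in place of $e_j$. Thus the condition $D\geq Cn$ in
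Theorem \ref{thm::none} has the right order.
\end{remark}

\section{The Very High Dimensional Case}
\label{section::lists}

When $D\gg n^2$, Theorem \ref{thm::lower} rules out a useful version of
(\ref{eq::goal}), so we turn to (\ref{eq::goal2}). By (\ref{eq::identity}), a
false edge with a large value of $|T_{jk}|$ requires a long residual at one of
its ends. We can no longer bound the residuals one at a time, but we can bound
the sum of their squared lengths.

\subsection{Validity}

The method is in Figure \ref{fig::lists}. The list $\cL$ can come from any
graph estimator applied to the first group. If $\cL$ is empty, we report the
empty graph and the bound zero.

\begin{figure}[t]
\centering
\fbox{\parbox{.94\textwidth}{
\begin{enum}
\item From the first group, compute a pilot $U$ and a list $\cL$ of pairs. Let
$J$ be the set of nodes that appear in $\cL$, and let $\Delta$ be the maximum
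degree of $\cL$.
\item Compute $T$, $r_j'$ and $r_j''$ as in Figure \ref{fig::method}, and set
\[
\rho_J^2=2\sum_{j\in J}\ip{r_j'}{r_j''}
+C_1\|U_J\|^2\,\frac{\sqrt{D|J|}}{\alpha n}.
\]
\item For a level $b>0$, report
\[
\hat G_b=\bigl\{(j,k)\in\cL:\ |T_{jk}|\geq b+\tau\|u_j\|\,\|u_k\|\bigr\},
\qquad
\hat V_b=\min\Bigl\{|\hat G_b|,\ \frac{\Delta\rho_J^2}{2ab}\Bigr\}.
\]
\end{enum}}}
\caption{The algorithm for a list of edges.}
\label{fig::lists}
\end{figure}

\begin{theorem}\label{thm::lists}
There is an absolute constant $C_1$ such that, for every $P\in\cP(a)$ and every
choice of $U$ and $\cL$, with probability at least $1-3\alpha/5$,
\[
|\hat G_b\setminus G|\leq\hat V_b\quad\mbox{for all }b>0,
\]
and
\begin{equation}\label{eq::radiusJ}
\|R_J\|_F^2\leq\rho_J^2\leq3\|U_J-\Omega_J\|_F^2
+2C_1\|U_J\|^2\,\frac{\sqrt{D|J|}}{\alpha n}.
\end{equation}
\end{theorem}

\begin{proof}
Condition on the first group. Write $\Xi_\ell=(\Sigma-S_\ell)U_J$ and use the
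Frobenius inner product. Then
\begin{equation}\label{eq::decomp}
\sum_{j\in J}\ip{r_j'}{r_j''}-\|R_J\|_F^2
=\ip{R_J}{\Xi_2}+\ip{R_J}{\Xi_3}+\ip{\Xi_2}{\Xi_3}.
\end{equation}
We bound the second moment of each term, using only that
$\E(x^TY)^4\leq C\|x\|^4$.

By the singular value decomposition and the triangle inequality,
$\{\E(Y^TBY)^2\}^{1/2}$ is at most $C$ times the sum of the singular values of
$B$. For $B=U_JR_J^T$ that sum is at most $\|U_J\|_F\|R_J\|_F$. Hence, for
$\ell=2,3$,
\[
\E\ip{R_J}{\Xi_\ell}^2=\frac{{\rm Var}(Y^TU_JR_J^TY)}{m}
\leq\frac{C|J|\,\|U_J\|^2\|R_J\|_F^2}{n}.
\]

For the last term, regard $YY^TU_J$ as a random vector. Then
$m^2\E\ip{\Xi_2}{\Xi_3}^2$ is the squared Frobenius norm of its covariance
matrix. This is at most the squared Frobenius norm of its second moment matrix,
which equals
\[
\E\bigl[(Y^TY')^2(Y^TU_JU_J^TY')^2\bigr],
\]
where $Y'$ is an independent copy of $Y$. For any matrix $B$, conditioning on
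$Y'$ and then applying the triangle inequality over the rows of $B$ gives
\[
\E(Y^TBY')^4\leq C\,\E\|BY'\|^4\leq C\|B\|_F^4.
\]
We use this with $B=I$ and $B=U_JU_J^T$. By the Cauchy--Schwarz inequality,
\[
\E\ip{\Xi_2}{\Xi_3}^2\leq\frac{CD\,\|U_JU_J^T\|_F^2}{n^2}
\leq\frac{CD|J|\,\|U_J\|^4}{n^2}.
\]

By Chebyshev's inequality, except with probability $\alpha/2$, the absolute
value of (\ref{eq::decomp}) is at most
\[
C\|U_J\|\,\|R_J\|_F\sqrt{\frac{|J|}{\alpha n}}
+C\|U_J\|^2\frac{\sqrt{D|J|}}{\sqrt\alpha\,n}
\leq\frac12\|R_J\|_F^2+\frac{C_1}{2}\|U_J\|^2\frac{\sqrt{D|J|}}{\alpha n}.
\]
Here we used $|J|\leq\sqrt{D|J|}$. Since $\|R_J\|_F\leq\|U_J-\Omega_J\|_F$,
this proves (\ref{eq::radiusJ}).

By Lemma \ref{lemma::conc}(a), except with probability $\alpha/10$,
\begin{equation}\label{eq::noise}
|u_j^T(S_2-\Sigma)u_k|\leq\tau\|u_j\|\,\|u_k\|\quad\mbox{for all }j,k.
\end{equation}
Then (\ref{eq::identity}) shows that every false edge in $\hat G_b$ has
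$|r_j^T\Omega r_k|\geq b$. Therefore
\[
b\,|\hat G_b\setminus G|\leq\sum_{(j,k)\in\cL}\frac{\|r_j\|^2+\|r_k\|^2}{2a}
\leq\frac{\Delta\|R_J\|_F^2}{2a}\leq\frac{\Delta\rho_J^2}{2a}.
\]
\end{proof}

\subsection{Power}

Given a target strength $\theta$, let $\cL$ consist of the pairs $j<k$ for
which the $k$th entry of $\tilde u_j$ is at least $\theta/2$ in absolute value.
Let $N_j$ contain $j$ and its neighbors in $\cL$. Refit by taking $u_j$ to be
supported on $N_j$ and to solve $(S_1u_j-e_j)_{N_j}=0$. If there is no unique
solution, take $u_j=0$.

\begin{theorem}\label{thm::listpower}
Let $P\in\cS(d)$ have $M\geq1$ edges, all of strength at least
$\theta\geq Cd\sqrt{t/n}$. Use the list and pilot above, with $b=\theta/2$.
With probability at least $1-\alpha$,
\[
\hat G_b=G\qquad\mbox{and}\qquad
\hat V_b\leq\frac{Cd^2}{\alpha a}\,\frac{\sqrt{MD}}{n\theta}.
\]
The constants depend only on $a_0$.
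\end{theorem}

\begin{proof}
Put $s=d+1\leq2d$. Since $\theta\leq1$, the quantity $s\sqrt{t/n}$ is small.
Work on the event (\ref{eq::good}). By (\ref{eq::pilot}) we have $\cL=G$, so
$N_j$ is the support of $\omega_j$. Let $\xi_j$ be the restriction of
$(S_1-\Sigma)\omega_j$ to the support of $\omega_j$. The refitting equation
gives $(S_1(u_j-\omega_j))_{N_j}=-\xi_j$. By (\ref{eq::good}),
\[
\|u_j-\omega_j\|\leq\frac{2}{a_0}\|\xi_j\|\leq C\sqrt{st/n}.
\]
Each row of $U-\Omega$ has at most $s$ nonzero entries. By the Cauchy--Schwarz
inequality, $\|U-\Omega\|\leq\sqrt s\max_j\|u_j-\omega_j\|\leq Cs\sqrt{t/n}$.
Hence $\|U_J\|\leq C$.

Next, $\E\|\xi_j\|^2\leq Cs/n$, and $J$ is the set of non-isolated nodes of
$G$. By Markov's inequality, except with probability $\alpha/10$,
\[
\|U_J-\Omega_J\|_F^2\leq\frac{Cs|J|}{\alpha n}.
\]
Intersect these events with those in the proof of Theorem \ref{thm::lists}. The
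total probability of failure is less than $\alpha$. Since
$|J|\leq\min\{2M,D\}$, (\ref{eq::radiusJ}) gives
$\rho_J^2\leq Cs\sqrt{MD}/(\alpha n)$. As $\Delta\leq d$, this proves the bound
on $\hat V_b$. Finally, by (\ref{eq::identity}) and (\ref{eq::noise}), every
edge of $G$ has
\[
|T_{jk}|\geq\theta-C\sqrt{t/n}-Cst/n\geq\theta/2+\tau\|u_j\|\,\|u_k\|,
\]
provided that the constant in the assumption on $\theta$ is large enough. So
$\hat G_b=G$.
\end{proof}

\subsection{Back To Graphs}

We can now describe what is possible at a graph of bounded degree.

\begin{corollary}\label{cor::lists}
Fix $\alpha$, $\delta$, $d$, $a_0$ and $a$, and let the constants depend on
them. Let $P_0$ satisfy (\ref{eq::interior}). Suppose that its graph $G$ has
maximum degree at most $d$ and has $M\geq1$ edges, with strengths in
$[\theta,2\theta]$, where $C\sqrt{\log D/n}\leq\theta\leq1/400$.
\begin{enum}
\item[(a)] If $\theta\geq C\sqrt{D\log D}/n$, the method of Figure
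\ref{fig::method} is honest over $\cP(a)$ and has $\hat G=G$ with
$P_0^n$-probability at least $1-\alpha$.
\item[(b)] If $\theta\leq c\sqrt D/n$, let
\[
V^*=\min\Bigl\{M,\ \frac{\sqrt{MD}}{n\theta}\Bigr\}.
\]
The method of Figure \ref{fig::lists} is honest over $\cP(a)$ and has
$\hat G=G$ and $\hat V\leq CV^*$ with $P_0^n$-probability at least $1-\alpha$.
Every method that is honest over $\cP(a)$ has
\[
P_0^n(G\subset\hat G\ \mbox{ and }\ \hat V<cV^*)\leq\alpha+\delta.
\]
\end{enum}
\end{corollary}

\begin{proof}
The positive statements are Theorems \ref{thm::valid}, \ref{thm::power},
\ref{thm::lists} and \ref{thm::listpower}. For the last statement, choose edges
greedily to form an induced matching. Each choice excludes at most $2d^2$
edges. Since $M\leq dD/2$, we obtain an induced matching of size between $cM$
and $D/4$. The two bounds on $\theta$ imply that $D\geq Cn$. Now apply Theorem
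\ref{thm::lowerlists} with $2\theta$ in place of $\theta$.
\end{proof}

Thus, in case (b), a vanishing false discovery proportion can be certified
exactly when $M\gg D/(n\theta)^2$. For example, suppose that the truth is a
chain on $D$ nodes with edges of fixed strength and that $\log D=o(n)$. The
method returns the chain and certifies that at most a fraction $O(1/n)$ of its
edges are false. If $D\gg n^2$, no honest method can vouch for any particular
one of them.

\section{Conclusion}
\label{section::conclusion}

Confidence guarantees for the partial correlation graph do not require a
sparsity assumption, even in very high dimensions. They do require a lower
bound on the eigenvalues once $D$ is a large multiple of $n$. Given that bound,
individual edges can be confirmed until $D$ is about $n^2$, and lists of edges
can be confirmed far beyond that point.

Several questions remain. Our methods have power only where the pilot is
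accurate, and we have not studied their power at dense graphs. The dependence
on the degree is not shown to be optimal in Theorem \ref{thm::listpower}, nor
in Theorem \ref{thm::power} for degrees above $\sqrt{(D\vee n)/\log D}$.
Corollary \ref{cor::lists} leaves open the size of the best $\hat V$ for
$\theta$ between $\sqrt D/n$ and $\sqrt{D\log D}/n$. Finally, the constants
$C_0$ and $C_1$ come from general inequalities and will be conservative in
practice. It would be useful to calibrate them by resampling, and to compare
the resulting methods numerically with those that assume sparsity.

\end{document}
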